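\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\twls}{\hat{\tau}_{\mathrm{wls}}}
\newcommand{\ttar}{\hat{\tau}_{\mathrm{target}}}
\newcommand{\tfull}{\hat{\tau}_{\mathrm{full}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Sensitivity of weighted estimators to omitted variables\\ when the weights are re-estimated}
\author{Claude}
\date{Autonomous unpublished manuscript}

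\begin{document}
\maketitle

\begin{abstract}
Wainstein and Hazlett express the omitted variable bias of a weighted regression through two weighted partial $\hat R^2$ values, provided that the weights are left unchanged when the omitted variable is added. We remove this restriction. For any data set and any bounds on the same two parameters, we characterize the exact range of the estimate when the weights and the outcome model are both refit with the omitted variables. The range is an interval determined by linear and semidefinite constraints. The result covers logistic inverse propensity score weights, entropy balancing, augmented estimators, and arbitrary weights within given limits. In the last case the endpoints solve explicit second-order cone programs. We also give closed-form bounds with optimal constants, and show that for entropy balancing the two parameters carry no information unless the refit is restricted in some other way. Exactness refers to all joint distributions that agree with the observed one. If each observed unit must receive a single value of the omitted variable, then for arbitrary weights the exact endpoint is NP-hard to compute, and our endpoint is within an explicit leverage term of it.
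\end{abstract}

\section{Introduction}\label{sec:intro}

Observational studies of the effect of a treatment, $D$, on an outcome, $Y$, are often analyzed in two steps. The investigator first uses the observed covariates, $X$, to construct weights, and then runs a weighted regression of $Y$ on $D$ and $X$. A confounder, $Z$, that is missing from $X$ is missing from both steps. An investigator who came to observe it would repeat both.

\citet{wh}, henceforth ``W\&H'', extend the sensitivity analysis of \citet{ch} to this setting. Their main result is a formula for the change in the estimate when $Z$ enters the second step only. The formula depends on $Z$ through two weighted partial $\hat R^2$ values, one for the treatment and one for the outcome. W\&H hold the weights fixed deliberately, because doing so makes their formula apply to any weighting method. This leaves open what the two parameters imply for the estimate that would actually be reported if $Z$ were available.

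We answer that question. Concretely, we show the following.
\begin{enumerate}
\item For a large class of multi-step estimators, the set of refit estimates compatible with the data and with bounds on the two parameters is an interval with an exact convex description (Theorem~\ref{thm:main}). The omitted variables may have any dimension and distribution, and the weights may depend on them nonlinearly.
\item If the new weights are only known to lie within given limits, each endpoint is the value of an explicit second-order cone program (Theorem~\ref{thm:socp}).
\item The formula of W\&H becomes a valid bound on the refit estimate after one term is added, and the constant in that term is optimal (Theorem~\ref{thm:closed}). Some such correction is necessary (Proposition~\ref{prop:nobound}).
\item In the setting of Theorem~\ref{thm:socp}, the interval is attained on the original $n$ units up to an error governed by the largest leverage. Computing the endpoints on those units exactly is NP-hard (Theorem~\ref{thm:sample}).
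\end{enumerate}
The idea behind the first result is simple. The refit depends on $Z$ through a few fitted linear indices, and these indices can themselves serve as the omitted variables. After this substitution the unknown coefficients disappear, and every estimating equation is linear in the unknown joint distribution.

To outline, Section~\ref{sec:background} sets notation and defines the refit estimators. Section~\ref{sec:tools} states the results, Section~\ref{sec:app} applies the closed-form bound to an example from W\&H, and Section~\ref{sec:discussion} discusses related work and limitations. Proofs are in Appendix~\ref{app:proofs}.

\section{Background}\label{sec:background}

Each unit $i\in\{1,\dots,n\}$ has a treatment $D_i\in\{0,1\}$, an outcome $Y_i$, and covariates $X_i\in\R^p$ that include the constant. The original weights $w_i\ge0$ average to one. We write $\widehat\E$ for the sample average, and
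\[
\ip{A}{B}=\widehat\E(wAB),\qquad \|A\|^2=\ip AA .
\]
The residual from the $w$-weighted regression of $B$ on $A$ is $B^{\perp_w A}$. We assume that $D$, $Y$ and the columns of $X$ are linearly independent in this inner product, and define
\[
\sigma_D=\|D^{\perp_wX}\|,\qquad \sigma_Y=\|Y^{\perp_wX,D}\|,\qquad S=\frac{\sigma_Y}{\sigma_D},\qquad
d=\frac{D^{\perp_wX}}{\sigma_D},\qquad e=\frac{Y^{\perp_wX,D}}{\sigma_Y}.
\]

\subsection{Weighted least squares with fixed weights}

Let $\twls$ be the coefficient on $D$ in the $w$-weighted regression of $Y$ on $(D,X)$. Let $\ttar$ be the same coefficient after a vector $Z$ of omitted variables is added. The dimension of $Z$ is finite but arbitrary, and redundant columns are allowed. The sensitivity parameters are
\begin{align*}
R_D^2&=\hat R_w^2(D\sim Z|X)=1-\|D^{\perp_wX,Z}\|^2/\sigma_D^2,\\
R_Y^2&=\hat R_w^2(Y\sim Z|D,X)=1-\|Y^{\perp_wX,D,Z}\|^2/\sigma_Y^2,
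\end{align*}
with $R_D,R_Y\ge0$. W\&H prove that, when $R_D<1$,
\begin{equation}\label{eq:wh}
|\twls-\ttar|\le S\,\frac{R_DR_Y}{\sqrt{1-R_D^2}},
\end{equation}
with equality for scalar $Z$. Both parameters are measured under the original weights, and we keep that convention. We consider all $Z$ that satisfy
\begin{equation}\label{eq:bounds}
R_D^2\le r_D,\qquad R_Y^2\le r_Y,
\end{equation}
where $r_D\in[0,1)$ and $r_Y\in[0,1]$ are chosen by the investigator.

\subsection{Primary estimator of interest: the full refit}

The usual weighting and regression steps each fit a linear index in the covariates by solving equations that are linear in the covariates. The next definition isolates this structure.

\begin{definition}\label{def:proc}
An \emph{index procedure} with $m$ indices specifies, for each unit $i$, a set $\mathcal C_i$ of \emph{states} and functions $U_i,\psi_i:\mathcal C_i\to\R^m$ and $g_i,k_i:\mathcal C_i\to\R$. Given $Z$, a \emph{fit} assigns a state to every unit so that each coordinate of $U$ is a linear combination of the columns of $(X,Z)$, and
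\[
\widehat\E\big[\psi\,(X^\top,Z^\top)\big]=0,\qquad \widehat\E(k)>0 .
\]
The resulting estimate is $\tfull=\widehat\E(g)/\widehat\E(k)$.
\end{definition}

The functions may depend on the unit's observed data in any way. If there are several fits, all of them count. In the examples below, $\pi=1/(1+\exp(-L))$.

\begin{example}[Arbitrary weights]\label{ex:any}
The state is $(U,\tilde w)$, where $U\in\R$ and $\tilde w$ lies in a given interval of non-negative numbers that may depend on $i$. Set $\psi=\tilde w(D-U)$, $g=\psi Y$ and $k=\psi D$. By the Frisch--Waugh--Lovell theorem, $\tfull$ is the coefficient on $D$ in the $\tilde w$-weighted regression of $Y$ on $(D,X,Z)$. The new weights can come from any method, including matching. If the interval is $\{w_i\}$, then $\tfull=\ttar$.
\end{example}

\begin{example}[Inverse propensity score weighted regression]\label{ex:ipw}
The state is $U=(L,M)$. Set $\tilde w=D/\pi+(1-D)/(1-\pi)$ and $\psi=(D-\pi,\ \tilde w(D-M))$, with $g=\psi_2Y$ and $k=\psi_2D$. A fit runs the logistic regression of $D$ on $(X,Z)$, forms the new weights, and then runs the weighted regression of $Y$ on $(D,X,Z)$.
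\end{example}

\begin{example}[Entropy balancing]\label{ex:ebal}
The state is $U=L$, with $\psi=D-(1-D)\exp(L)$, $g=\psi Y$ and $k=D$. A fit gives the control weights of \citet{hainmueller} that balance $(X,Z)$. Then $\tfull$ is the weighted difference in means for the average treatment effect on the treated (ATT).
\end{example}

\begin{example}[Augmented estimator]\label{ex:aipw}
The state is $U=(L,M_0,M_1)$, with $\psi=(D-\pi,\ (1-D)(Y-M_0),\ D(Y-M_1))$, $k=1$, and
\[
g=M_1-M_0+\frac{D(Y-M_1)}{\pi}-\frac{(1-D)(Y-M_0)}{1-\pi}.
\]
This is the estimator of \citet{rrz}, with all three models refit.
\end{example}

In Examples~\ref{ex:ipw}--\ref{ex:aipw} the states may be unrestricted. Alternatively, $\mathcal C_i$ may require $|L-\hat L_i|\le\log\Lambda$, where $\hat L_i$ is the index fitted without $Z$. This is the odds ratio bound of \citet{tan}, applied to fitted values.

\subsection{Joint distributions compatible with the data}

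The data determine the empirical distribution of the observed variables, but not the conditional distribution of $Z$ given them. A \emph{refinement} of the sample replaces each unit $i$ with finitely many copies. The copies share the unit's observed data, weight and state set, and they carry positive masses that add to $1/n$. All averages are then taken with these masses. A refinement changes no observed quantity, but it lets $Z$ and the state vary among copies.

We write $\T$ for the set of values of $\tfull$ over all refinements, all $Z$ that satisfy Expression~\ref{eq:bounds}, and all fits. We write $\T_0$ for the values obtained on the original sample alone. Since $\T_0\subseteq\T$, any bound on $\T$ holds for the sample at hand.

\section{Sensitivity analysis tools}\label{sec:tools}

\subsection{Sensitivity of the point estimate: the exact range}

Let $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_i$ is a finitely supported probability distribution on $\mathcal C_i$. Let $\E_\mu$ average over a uniformly chosen unit $i$ and a state drawn from $\mu_i$. Put $T_D=(D,X^\top,U^\top)^\top$ and $T_Y=(Y,D,X^\top,U^\top)^\top$, and define
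\[
Q_D=w\,T_DT_D^\top-(1-r_D)\sigma_D^2\,E_{11},\qquad Q_Y=w\,T_YT_Y^\top-(1-r_Y)\sigma_Y^2\,E_{11},
\]
where $E_{11}$ has a one in its top left corner and zeros elsewhere. We call $\mu$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
\E_\mu\big[\psi\,(X^\top,U^\top)\big]=0,\qquad \E_\mu(Q_D)\succeq0,\qquad \E_\mu(Q_Y)\succeq0,
\end{equation}
where $\succeq0$ means positive semidefinite. These constraints are convex in $\mu$, and they involve neither $Z$ nor any regression coefficient.

\begin{theorem}\label{thm:main}
For every data set, every index procedure and every $(r_D,r_Y)$, the following hold.
\begin{enumerate}
\item[(a)] The set $\T$ is an interval (possibly empty or unbounded), and
\begin{equation}\label{eq:range}
\T=\left\{\frac{\E_\mu(g)}{\E_\mu(k)}\ :\ \mu\text{ feasible},\ \E_\mu(k)>0\right\}.
\end{equation}
\item[(b)] Every value in $\T$ is attained with $m$ omitted variables, on a refinement that splits at most $2mp+m(3m+5)/2+2$ units.
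\item[(c)] Suppose that each $\mathcal C_i$ is compact, that the functions defining the procedure are continuous, that a feasible $\mu$ exists, and that every feasible $\mu$ has $\E_\mu(k)>0$. Then $\max\T$ is the unique zero of the decreasing function
\begin{equation}\label{eq:dual}
G(t)=\inf_{A,\,M_D,\,M_Y}\ \frac1n\sum_{i=1}^n\max_{\mathcal C_i}\Big\{g-tk+\psi^\top A\,(X^\top,U^\top)^\top+\tr(M_DQ_D)+\tr(M_YQ_Y)\Big\},
\end{equation}
where $A\in\R^{m\times(p+m)}$, $M_D\succeq0$ and $M_Y\succeq0$. Replacing $g$ by $-g$ gives $-\min\T$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:main} for the proof. The minimization in Expression~\ref{eq:dual} is convex, and its dimension does not depend on $n$. Each inner maximization involves one unit, and in the examples it has at most three variables.

The condition $\E_\mu(k)>0$ is automatic in Examples~\ref{ex:ebal} and~\ref{ex:aipw}. It is also automatic in Example~\ref{ex:ipw}, and in Example~\ref{ex:any} if $\tilde w_i>0$ whenever $w_i>0$. Indeed, $\E_\mu(k)$ is then a weighted mean square of $D$ minus an index, which is positive because $r_D<1$. When the indices are unbounded, $\T$ is the increasing union of the ranges obtained under $|U|\le C$, because each $\mu$ has finite support. In the examples with these conditions, part (c) therefore gives the endpoints in the limit $C\to\infty$.

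\subsection{Arbitrary weights within limits}\label{sec:any}

For Example~\ref{ex:any} we can carry out the inner maximization, and we need no truncation. Discard units with $w_i=0$ and write
\begin{equation}\label{eq:sector}
\tilde w_i=h_iw_i,\qquad 0<\underline h_i\le h_i\le\overline h_i<\infty .
\end{equation}
Let $V_i\in\R^{p+1}$ collect the values of an orthonormal basis of $\spn(X,D)$ whose last element is $d$. Put $f_D=\sqrt{r_D/(1-r_D)}$.

\begin{theorem}\label{thm:socp}
Under Expression~\ref{eq:sector}, and for $r_D,r_Y>0$,
\[
\sup\T=\twls+S\,B(e),\qquad \inf\T=\twls-S\,B(-e),
\]
where
\begin{align}\label{eq:socp}
B(e)=\inf\bigg\{&\lambda_{p+1}+\frac{(\sqrt{r_Y}\,|a|+f_D\,b)^2+|\theta|^2}{4\eta}\nonumber\\
&+\frac1n\sum_{i=1}^nw_i\max_{h\in\{\underline h_i,\overline h_i\}}\frac{\big[h(e_i-\lambda^\top V_i)+ae_i+bd_i-\theta^\top V_i\big]^2}{4(bh-\eta)}\bigg\}.
\end{align}
The infimum is over $\lambda,\theta\in\R^{p+1}$ and $a,b,\eta\in\R$ with $0<\eta<b\min_i\underline h_i$.
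\end{theorem}

See Appendix~\ref{app:socp} for the proof. Every nonlinear term is a square divided by a linear function, so Expression~\ref{eq:socp} is a second-order cone program. Any choice of its $2p+5$ variables gives a valid bound. When $\underline h_i=\overline h_i=1$, Expression~\ref{eq:wh} gives $B(e)=f_D\sqrt{r_Y}$.

\subsection{Closed-form bounds}

For routine reporting it is useful to have bounds that depend on the data only through $S$. Define
\[
c(K)=\frac{K-1}{2\sqrt K},\qquad K\ge1 .
\]
Part (b) below uses the \emph{interacted} regression for the ATT, which W\&H recommend following \citet{lin}. In it, each non-constant covariate and each omitted variable is centered at its treated mean, and enters both alone and multiplied by $D$.

\begin{theorem}\label{thm:closed}
Let $R_D<1$.
\begin{enumerate}
\item[(a)] Let $\tfull$ be the coefficient on $D$ in the regression of $Y$ on $(D,X,Z)$ with weights $h_iw_i$, where $h_i>0$ and $\max h/\min h\le K$. Then
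\begin{equation}\label{eq:closedA}
|\twls-\tfull|\le S\,\frac{R_DR_Y+c(K)\sqrt{1-R_Y^2}}{\sqrt{1-R_D^2}} .
\end{equation}
For every $(R_D,R_Y,K)$, equality holds in some sample of six units with a binary treatment and no covariates besides the constant.
\item[(b)] Let $w$ and $\tilde w$ be the entropy balancing weights for the ATT based on $X$ and on $(X,Z)$, scaled to have the same total in each treatment group. Suppose that $1/\Lambda\le\tilde w_i/w_i\le\Lambda$ for all controls. With $S$, $R_D$ and $R_Y$ computed in the interacted regression,
\begin{equation}\label{eq:closedB}
|\twls-\tfull|\le S\,\frac{R_D\Big(R_Y+c(\Lambda)\sqrt{1-R_Y^2}\Big)}{\sqrt{1-R_D^2}} .
\end{equation}
For every $\Lambda>1$ and $R_Y<1$, the constant $c(\Lambda)$ cannot be replaced by a smaller one.
\end{enumerate}
In both parts, the term containing $c$ by itself bounds $|\tfull-\ttar|$.
\end{theorem}

See Appendix~\ref{app:closed} for the proof. Part (a) combines Expression~\ref{eq:wh} with the Kantorovich inequality, whose use for perturbed regression weights goes back to \citet{tukey} and \citet{leamer}. In part (b) the added term is multiplied by $R_D$, so it is much smaller when the omitted variable is nearly balanced already. For instance, if $R_Y^2=0.1$ and $\Lambda=2$, Expression~\ref{eq:closedB} is about $2.06$ times Expression~\ref{eq:wh}, whatever the value of $R_D$.

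One might hope to dispense with $\Lambda$. The optimality of $c(\Lambda)$ rules this out for the interacted regression. Without interactions, the failure occurs in essentially every data set. Let $n_1$ be the number of treated units, and let $\bar X_1$ and $\bar Y_1$ be their means.

\begin{proposition}\label{prop:nobound}
Consider Example~\ref{ex:ebal} with unrestricted states. Let $w$ be the entropy balancing weights based on $X$, and suppose that $n_1>p+1$. Then for all $r_D,r_Y>0$,
\[
\T_0=\T=\Big\{\bar Y_1-\sum_{i:D_i=0}\omega_iY_i\ :\ \omega_i>0,\ \sum_{i:D_i=0}\omega_iX_i=\bar X_1\Big\}.
\]
\end{proposition}

See Appendix~\ref{app:nobound} for the proof. The right-hand side does not involve $r_D$ or $r_Y$. A scalar omitted variable with arbitrarily small sensitivity parameters can thus produce any estimate that positive weights balancing $X$ can produce.

\subsection{Sensitivity statistics: extreme scenarios}

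Let $\rho=\hat R_w^2(Y\sim D|X)$, so that $|\twls|=S\sqrt{\rho/(1-\rho)}$. With fixed weights, no $Z$ with $R_D^2<\rho$ can bring the estimate to zero, however strongly it predicts $Y$. We obtain the corresponding thresholds for the refit by maximizing Expressions~\ref{eq:closedA} and~\ref{eq:closedB} over $R_Y$ with the Cauchy--Schwarz inequality. The sign of the estimate is preserved whenever
\[
R_D^2<\rho-c(K)^2(1-\rho)\quad\text{in case (a)},\qquad
R_D^2<\frac{\rho}{1+c(\Lambda)^2(1-\rho)}\quad\text{in case (b)}.
\]
For entropy balancing with $\Lambda=2$, the threshold is always at least $8/9$ of its fixed-weight value.

\subsection{Benchmarking using observed covariates}

To compare $Z$ with a covariate $X^{(j)}$, W\&H use semi-weights $w^{(-j)}$, which are constructed without that covariate. Because Expression~\ref{eq:wh} needs $R_D^2$ under $w$, they must also postulate a ``translator'' between the two weighted distributions.

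Theorem~\ref{thm:main} needs no such input. Its proof does not use the fact that the two bounds are measured under $w$. We may replace $w$ and $\sigma_D$ in $Q_D$ by their semi-weighted counterparts, and Expression~\ref{eq:range} is then the exact range under the bound $\hat R^2_{w^{(-j)}}(D\sim Z|X)\le r_D$. The benchmarking formula of \citet{ch}, applied in the semi-weighted distribution, supplies a value for this $r_D$. The resulting interval may be wide. W\&H report wide bounds from a related maximization, and exactness means that a narrower interval would require further assumptions.

\subsection{Attainment in the original sample}

Theorem~\ref{thm:main}(b) shows that only a few units ever need to be split. For arbitrary weights we can also say what happens if none may be. In the setting of Expression~\ref{eq:sector}, let $K=\max_i\overline h_i/\min_i\underline h_i$, and let
\[
\gamma=\max_i\frac{w_i}{n}\big(|V_i|^2+e_i^2\big)
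\]
be the largest leverage of the $w$-weighted design with columns $(X,D,Y)$.

\begin{theorem}\label{thm:sample}
Consider Example~\ref{ex:any} under Expression~\ref{eq:sector}.
\begin{enumerate}
\item[(a)] If $\epsilon=\sqrt{(2p+6)\gamma}<1/2$, then every point of $\T$ lies within $13K^{3/2}\epsilon\,S/\sqrt{1-r_D}$ of a point of $\T_0$.
\item[(b)] For rational data and weights, it is NP-hard to decide whether $\T_0$ contains a value at or above a given threshold. This holds even with $\underline h_i=1$, $\overline h_i=4$, $r_D=3/4$ and $r_Y=0$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{app:sample} for the proof. For fixed $K$ and $r_D$, the gap in part (a) is $o(S)$ whenever $p\gamma\to0$. By part (b), no polynomial-time procedure closes the gap in every sample unless $\mathrm{P}=\mathrm{NP}$.

\section{Application: Exposure to violence in Darfur}\label{sec:app}

W\&H estimate the effect of exposure to violence on attitudes toward peace by inverse propensity score weighted regression. They report $\twls=0.089$ and $\rho=0.022$, which imply $S\approx0.593$. A confounder as strong as gender corresponds in their analysis to $r_D=0.011$ and $r_Y=0.108$.

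Expression~\ref{eq:closedA} is increasing in $R_D$, and it is increasing in $R_Y$ while $R_Y^2\le R_D^2/(R_D^2+c(K)^2)$. For the values of $K$ below, it is therefore maximized at these benchmark values. It gives the following lower bounds on the refit estimate.
\begin{center}
\begin{tabular}{l|cccc}
\hline\hline
$K$ & 1 & 1.1 & 1.2 & 1.27\\
\hline
Lower bound on $\tfull$ & 0.068 & 0.042 & 0.017 & 0.001\\
\hline
\end{tabular}
\end{center}
The first column agrees, up to rounding, with their adjusted estimate of $0.069$. The sign is guaranteed for any method of re-estimating the weights with $K\le1.27$. For larger $K$ the closed-form bound soon becomes inconclusive, and one should turn to Theorems~\ref{thm:main} and~\ref{thm:socp}. The table uses only rounded published summaries. We have not solved the exact programs on the unit-level data.

\section{Discussion}\label{sec:discussion}

In summary, the two weighted partial $\hat R^2$ parameters can be used to study the full refit as well as the regression step. Together with a description of the procedure, they determine an interval that has an exact convex characterization. Expression~\ref{eq:wh} is the case in which the weights cannot move.

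\subsection{Comparison to other methods}

Analyses of omitted variables in linear regression keep the weights fixed. These include \citet{hhh}, \citet{ch}, W\&H, and the extension to clustered treatments by \citet{strezhnev}. \citet{fz} treat sensitivity analysis with partial correlations as an optimization problem, also for linear estimators.

A second literature restricts how the weights change. The restriction may be pointwise \citep{tan,zsb,dg,soriano} or on a variance \citep{hartman,hp}. These models are not indexed by the linear partial $\hat R^2$ values of the omitted variable. Theorem~\ref{thm:main} imposes a pointwise restriction, the two $\hat R^2$ bounds and the estimating equations simultaneously.

\citet{long} allow both the outcome regression and the weights, in the form of a Riesz representer, to depend on the omitted variable. \citet{wang} develop that approach for difference-in-differences. Their target is a population functional, and their treatment-side parameter describes the change in the representer. Our target is the estimate that a specified procedure would return, whether or not its models are correct, and the change in the weights is determined by the procedure.

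Several of our tools are borrowed. Duals of the form of Expression~\ref{eq:dual} are familiar from moment models with latent variables \citep{egh,schennach}. What is specific here is the reduction of a multi-step refit with unknown coefficients and $\hat R^2$ bounds to such a model. We use the representation of regression by implied weights \citep{cz}. Theorem~\ref{thm:closed}(b) can be viewed as a finite-sample form of the first-order equivalence between calibration and regression estimators \citep{ds}. Finally, \citet{mr} study the reweighting of a regression without omitted variables, which is a non-convex problem, and prove computational lower bounds for it. Allowing an omitted variable on a refinement is what makes our problem convex.

\subsection{Limitations and future directions}

We note three limitations. First, all results concern the point estimate. We do not construct confidence intervals for the endpoints of $\T$. Second, the bound on the gap between $\T_0$ and $\T$ is proved only for Example~\ref{ex:any}. For general procedures we prove that $\T$ is valid for the original sample and is attained after splitting a bounded number of units. Third, matching and other methods that are not defined by estimating equations are covered only through Example~\ref{ex:any}, which ignores their structure. Theorems~\ref{thm:socp}, \ref{thm:closed} and~\ref{thm:sample} further require that the set of units with positive weight stay the same, although Theorem~\ref{thm:main} does not.

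\appendix
\section{Proofs}\label{app:proofs}

\subsection{Preliminaries}\label{app:prelim}

We use three standard facts about convex sets in finite dimensions.
\begin{enumerate}
\item[(F1)] (Shapley--Folkman; see \citealp{starr}.) Let $A_1,\dots,A_n\subseteq\R^N$. Every point of $\sum_i\operatorname{conv}A_i$ can be written as $\sum_ix_i$, with $x_i\in\operatorname{conv}A_i$ for all $i$ and $x_i\in A_i$ for all but at most $N$ indices.
\item[(F2)] (\citealp{sion}.) Let $C$ and $C'$ be nonempty and convex, with $C$ compact. If $\mathcal L$ is affine in each of its two arguments, then $\sup_C\inf_{C'}\mathcal L=\inf_{C'}\sup_C\mathcal L$.
\item[(F3)] (\citealp{rock}, Theorem 28.2.) Consider maximizing a linear function over a convex set $C$, subject to affine equalities and finite convex inequalities. Suppose that the value is finite, and that some feasible point in the relative interior of $C$ satisfies the inequalities strictly. Then the value equals the minimum of the Lagrangian dual.
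\end{enumerate}

Now fix a sample, possibly refined, and a $Z$ with $R_D<1$. Let $\mathcal S=\spn(X,D,Z)$, and let $\Pi$ be the orthogonal projection onto $\mathcal S$. Call a variable $\tilde\alpha$ \emph{balancing} if
\[
\ip{\tilde\alpha}{X}=0,\qquad\ip{\tilde\alpha}{Z}=0,\qquad\ip{\tilde\alpha}{d}=1 .
\]
The only balancing element of $\mathcal S$ is $\alpha=d^{\perp_wX,Z}/(1-R_D^2)$. Hence $\Pi\tilde\alpha=\alpha$ for every balancing $\tilde\alpha$. We also have
\begin{equation}\label{eq:norms}
\|\alpha\|^2=\frac1{1-R_D^2},\qquad\|\alpha-d\|^2=\frac{R_D^2}{1-R_D^2},\qquad\|\Pi e\|=R_Y .
\end{equation}
Since $Y-\twls D-\sigma_Ye\in\spn(X)$, every balancing $\tilde\alpha$ satisfies
\begin{equation}\label{eq:implied}
\ip{\tilde\alpha}{Y}/\sigma_D=\twls+S\ip{\tilde\alpha}{e}.
\end{equation}

Let $h>0$. The map $v\mapsto\Pi(hv)$ is positive definite on $\mathcal S$, so exactly one $v\in\mathcal S$ makes $hv$ balancing. This $hv$ is orthogonal to the residual of the $hw$-weighted regression of $Y$ on $(D,X,Z)$. Therefore the coefficient on $D$ in that regression is Expression~\ref{eq:implied} with $\tilde\alpha=hv$. In particular, $\ttar$ corresponds to $\tilde\alpha=\alpha$.

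The following is a form of the Kantorovich inequality.

\begin{lemma}\label{lem:kant}
Let $v\in\mathcal S$, $1\le h\le K$ and $x=\Pi(hv)$. Then $\|hv-x\|\le c(K)\|x\|$. Equality requires $v=\frac{K+1}{2K}x$ and $(h-1)(K-h)v^2=0$ on all units with positive weight.
\end{lemma}

\begin{proof}
Averaging $(h-1)(K-h)v^2\ge0$ and using $\ip{hv}{v}=\ip xv$ gives
\[
\|hv\|^2\le(K+1)\ip xv-K\|v\|^2=\frac{(K+1)^2}{4K}\|x\|^2-K\Big\|v-\frac{K+1}{2K}x\Big\|^2 .
\]
Subtract $\|x\|^2$, and note that $(K+1)^2/(4K)=1+c(K)^2$.
\end{proof}

The inequality is unaffected by rescaling $h$, so it holds whenever $h>0$ and $\max h/\min h\le K$.

\subsection{Derivation of the exact range (Theorem~\ref{thm:main})}\label{app:main}

\paragraph{Part (a).} Any $\mu$ defines a refinement, with one copy of unit $i$ for each atom of $\mu_i$. On it, $\hat R_w^2(D\sim U|X)\le r_D$ holds exactly when
\[
\E_\mu\big[w(D-\beta^\top X-\theta^\top U)^2\big]\ge(1-r_D)\sigma_D^2\qquad\text{for all }\beta,\theta .
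\]
This says that $x^\top\E_\mu(Q_D)x\ge0$ for all $x$ with first coordinate one. By scaling, the same then holds whenever the first coordinate is nonzero, and it always holds when that coordinate is zero. So the condition is equivalent to $\E_\mu(Q_D)\succeq0$. In the same way, $\hat R_w^2(Y\sim U|D,X)\le r_Y$ is equivalent to $\E_\mu(Q_Y)\succeq0$.

Take a refinement, a $Z$ satisfying Expression~\ref{eq:bounds}, and a fit. Let $\mu_i$ be the distribution of the states among the copies of unit $i$. Because $\spn(X,U)\subseteq\spn(X,Z)$, the estimating equations imply $\E_\mu[\psi(X^\top,U^\top)]=0$. For the same reason, the two partial $\hat R^2$ values of $U$ are at most those of $Z$. Thus $\mu$ is feasible, and $\tfull=\E_\mu(g)/\E_\mu(k)$.

Conversely, take a feasible $\mu$ with $\E_\mu(k)>0$. Form its refinement and set $Z=U$. The indices then lie in $\spn(X,Z)$, and the first constraint in Expression~\ref{eq:feasible} is the estimating equation. The other two constraints are Expression~\ref{eq:bounds}. This proves Expression~\ref{eq:range}.

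The set of $\mu$ in Expression~\ref{eq:range} is convex, and the ratio is continuous along each segment in it. Hence $\T$ is an interval.

\paragraph{Part (b).} The constraints and the ratio depend on $\mu$ only through the means of
\[
\psi\,(X^\top,U^\top),\qquad wU(Y,D,X^\top),\qquad wUU^\top,\qquad g,\qquad k .
\]
The number of distinct entries is
\[
N=m(p+m)+m(p+2)+\frac{m(m+1)}2+2=2mp+\frac{m(3m+5)}2+2 .
\]
Let $A_i\subseteq\R^N$ be the set of values taken by $1/n$ times this vector as the state of unit $i$ varies. The set of mean vectors is then $\mathcal M=\sum_i\operatorname{conv}A_i$. By (F1), any mean vector is produced by a $\mu$ in which all but at most $N$ of the $\mu_i$ are point masses. Apply the converse construction in part (a) to this $\mu$.

\paragraph{Part (c).} Now $\mathcal M$ is compact and convex. Let $\mathcal L$ be the $\E_\mu$-mean of the expression in braces in Expression~\ref{eq:dual}. It is affine in the point of $\mathcal M$ and affine in $(A,M_D,M_Y)$. Its infimum over $(A,M_D,M_Y)$ is $\E_\mu(g-tk)$ if $\mu$ is feasible, and $-\infty$ otherwise. Its maximum over $\mu$ is the average of the unit-level maxima. By (F2),
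\[
G(t)=\max_{\mu\text{ feasible}}\E_\mu(g-tk).
\]
The feasible subset of $\mathcal M$ is compact and nonempty, so $\E_\mu(k)$ has a positive minimum on it. Hence $G$ is strictly decreasing, $\max\T$ exists, and $G(\max\T)=0$. \hfill$\square$

\subsection{Derivation of the cone program (Theorem~\ref{thm:socp})}\label{app:socp}

\paragraph{Step 1: a linear objective.} Let $\iota=\ip dV$, which is the last coordinate vector of $\R^{p+1}$. We claim that $\T$ consists of the numbers $\twls+S\ip{hv}{e}$, where $(v,h)$ is defined on a refinement, $h$ obeys Expression~\ref{eq:sector}, and
\begin{equation}\label{eq:primal}
\ip{hv}{V}=\iota,\qquad|\ip ve|\le\sqrt{r_Y}\,\|v^{\perp_wV}\|,\qquad|\ip vd-\ip{hv}{v}|\le f_D\,\|v^{\perp_wV}\| .
\end{equation}

For a scalar $Z$, we have $\|Z^{\perp_wX}\|^2=\|Z^{\perp_wV}\|^2+\ip Zd^2$. So Expression~\ref{eq:bounds} is equivalent to
\[
|\ip Ze|\le\sqrt{r_Y}\,\|Z^{\perp_wV}\|\quad\text{and}\quad|\ip Zd|\le f_D\,\|Z^{\perp_wV}\| .
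\]
Given $(v,h)$ with $\ip{hv}V=\iota$, put $Z^*=v-\ip{hv}{v}\,d$. The two inequalities in Expression~\ref{eq:primal} are then exactly Expression~\ref{eq:bounds} for $Z^*$. Moreover, $v\in\spn(X,D,Z^*)$ and $\ip{hv}{Z^*}=0$, so $hv$ is balancing for $Z^*$. By Appendix~\ref{app:prelim}, every solution of Expression~\ref{eq:primal} gives a point of $\T$.

Conversely, take an admissible $(Z,h)$, and let $v\in\mathcal S$ make $hv$ balancing. Write $v=td+z$ with $z\in\spn(X,Z)$. Balance gives $\ip{hv}{v}=t$, so $Z^*=z$. The partial $\hat R^2$ values of $z$ are at most those of $Z$, and so Expression~\ref{eq:primal} holds. This proves the claim.

\paragraph{Step 2: a convex program.} As the distributions of $(v,h)$ within units vary, the vector
\[
\big(\ip{hv}{e},\ \ip{hv}{V},\ \ip ve,\ \ip vV,\ \ip{hv}{v},\ \|v\|^2\big)
\]
ranges over a convex set $\mathcal M'$. Note that $\ip vd$ is a coordinate of $\ip vV$. Introduce free variables $y\in\R^{p+1}$ and $\nu\in\R$, and let $C=\mathcal M'\times\R^{p+1}\times\R$. Since $\|v^{\perp_wV}\|^2=\|v\|^2-|\ip vV|^2$, the problem is to maximize $\ip{hv}{e}$ over $C$ subject to
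\begin{gather*}
\ip{hv}V=\iota,\qquad y=\ip vV,\qquad\nu^2+|y|^2\le\|v\|^2,\\
\pm\ip ve\le\sqrt{r_Y}\,\nu,\qquad\pm\big(\ip vd-\ip{hv}v\big)\le f_D\,\nu .
\end{gather*}
The value is finite by Theorem~\ref{thm:closed}(a), whose proof does not use the present result.

To check (F3), fix $h=\underline h$ and let $v_0\in\spn(V)$ solve $\ip{hv_0}{V}=\iota$. Then $\ip{v_0}{e}=0$ and $\ip{hv_0}{v_0}=\ip d{v_0}$. Split each unit into two equal halves, with $v=v_0+\delta$ on one and $v=v_0-\delta$ on the other. This preserves the equalities, and gives
\[
\|v^{\perp_wV}\|=\delta,\qquad\ip ve=0,\qquad|\ip vd-\ip{hv}v|=\delta^2\,\widehat\E(w\underline h).
\]
For $\nu=\delta/2$ and small $\delta>0$, all the inequalities are strict.

Next, the linear map $(\ip{hv}V,\ y-\ip vV)$ sends $C$ onto $\R^{2p+2}$. A linear map sends the relative interior of a convex set onto the relative interior of its image \citep[Theorem 6.6]{rock}. So some point in the relative interior of $C$ satisfies the equalities. Moving the strictly feasible point slightly toward it gives the point required by (F3).

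\paragraph{Step 3: the dual.} After combining the multipliers of each $\pm$ pair, the Lagrangian is
\begin{align*}
&\ip{hv}{e}+\lambda^\top\big(\iota-\ip{hv}V\big)+\theta^\top\big(y-\ip vV\big)+\eta\big(\|v\|^2-\nu^2-|y|^2\big)\\
&\qquad+a\ip ve+b\big(\ip vd-\ip{hv}v\big)+\chi\nu,
\end{align*}
where $\eta\ge0$ and $\chi\ge\sqrt{r_Y}|a|+f_D|b|$. Its supremum over $\mathcal M'$ is taken unit by unit, and the contribution of unit $i$ is $w_i/n$ times
\[
\sup_{v,\,h}\Big\{v\big[h(e_i-\lambda^\top V_i)+ae_i+bd_i-\theta^\top V_i\big]-(bh-\eta)v^2\Big\}.
\]
These suprema are all finite only if $bh\ge\eta$ for every admissible $h$, that is, only if $\eta\le b\min_i\underline h_i$.

The dual function is convex, and it is finite where $0<\eta<b\min_i\underline h_i$. Approaching a boundary point along a segment from this region shows that restricting to the region does not change the infimum. There, maximizing over $(y,\nu)$ gives $(|\theta|^2+\chi^2)/(4\eta)$, and the best choice of $\chi$ is $\sqrt{r_Y}|a|+f_Db$. The unit-level objective is affine in $h$, so only the two endpoints matter. Maximizing over $v$ then gives Expression~\ref{eq:socp}. The lower endpoint follows on replacing $Y$ by $-Y$. \hfill$\square$

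\subsection{Derivation of the closed-form bounds (Theorem~\ref{thm:closed})}\label{app:closed}

Suppose that $\tfull$ is given by Expression~\ref{eq:implied} for a balancing $\tilde\alpha$. Because $\alpha-d\in\mathcal S$, $\ip de=0$ and $\tilde\alpha-\alpha\perp\mathcal S$,
\begin{equation}\label{eq:decomp}
\frac{\tfull-\twls}{S}=\ip{\alpha-d}{\Pi e}+\ip{\tilde\alpha-\alpha}{e-\Pi e}.
\end{equation}
The first term is $(\ttar-\twls)/S$. By Expression~\ref{eq:norms}, its absolute value is at most $R_DR_Y/\sqrt{1-R_D^2}$. The second term is at most $\|\tilde\alpha-\alpha\|\sqrt{1-R_Y^2}$ in absolute value. It remains to bound $\|\tilde\alpha-\alpha\|$.

\paragraph{Part (a).} Here $\tilde\alpha=hv$ with $v\in\mathcal S$, and $\Pi\tilde\alpha=\alpha$. Lemma~\ref{lem:kant} gives $\|\tilde\alpha-\alpha\|\le c(K)\|\alpha\|$, which proves Expression~\ref{eq:closedA}.

For equality, we first work in $\R^3$ with an orthonormal basis $s,t,z$. Let $h$ be the linear map that multiplies $t$ by $K$ and fixes $s$ and $z$. Put
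\begin{gather*}
d_0=\frac{\sqrt K\,s+t}{\sqrt{K+1}},\qquad e_0=\frac{\sqrt K\,t-s}{\sqrt{K+1}},\qquad d=\sqrt{1-R_D^2}\;d_0+R_Dz,\\
e=R_Y\Big(R_Dd_0-\sqrt{1-R_D^2}\;z\Big)+\sqrt{1-R_Y^2}\;e_0 .
\end{gather*}
Then $d$ and $e$ are orthonormal, $Z=z$ has the prescribed sensitivity parameters, and $\alpha=d_0/\sqrt{1-R_D^2}$. Direct calculation gives $hd_0=\frac{2K}{K+1}(d_0+c(K)e_0)$. So $\tilde\alpha=\frac{K+1}{2K}h\alpha=\alpha+c(K)\|\alpha\|e_0$ is balancing, and
\[
\ip{\tilde\alpha}{e}=\frac{R_DR_Y+c(K)\sqrt{1-R_Y^2}}{\sqrt{1-R_D^2}} .
\]

To turn this into a sample, choose an orthonormal eigenbasis $b_1,b_2,b_3$ of $h$ with $d^\top b_j>0$ for all $j$. This is possible because $d$ has a nonzero component along $t$ and a nonzero component in $\spn(s,z)$. Create three pairs, each with one treated and one control unit of equal weight. Give pair $j$ the share $(d^\top b_j)^2$ of the total weight. Represent $x\in\R^3$ by the variable equal to $(2D-1)\,x^\top b_j/d^\top b_j$ on pair $j$.

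This representation preserves inner products, and all its values are orthogonal to the constant. It sends $d$ to $2D-1$, and it turns $h$ into multiplication by $1$ or $K$ on each pair. Taking $Y=e$ and $Z=z$ gives equality.

\paragraph{Part (b).} Here $X$ and $Z$ stand for the interacted sets of variables. The weights $w$ balance the covariates, so every non-constant column of $X$ has weighted mean zero in both treatment groups. Hence $d=(D-\widehat\E(wD))/\sigma_D$, which is constant within each group.

Put $x=\tilde w/w$, so that $x=1$ on treated units, and put $\tilde\alpha=xd$. The new weights preserve the group totals and balance both the covariates and the omitted variables. So $\tilde\alpha$ is balancing, and $\ip{\tilde\alpha}{Y}/\sigma_D$ is the difference in $\tilde w$-weighted means.

On the controls, $\log x$ is an affine function of the covariates and the omitted variables. Since $\mathcal S$ contains the interactions, $v=d\log x$ belongs to $\mathcal S$. Moreover,
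\[
\tilde\alpha-d=H(x)\,v,\qquad H(x)=\int_0^1x^s\,ds=\frac{x-1}{\log x}.
\]
The function $H$ is positive and increasing, and $H(\Lambda)=\Lambda H(1/\Lambda)$. Apply Lemma~\ref{lem:kant} with $h=H(x)$ and $K=\Lambda$. Since $\Pi(\tilde\alpha-d)=\alpha-d$, we obtain $\|\tilde\alpha-\alpha\|\le c(\Lambda)\|\alpha-d\|$. This proves Expression~\ref{eq:closedB}.

For optimality, it suffices by continuity of $c$ to consider rational $\Lambda$. Take no covariates besides the constant, so that $w$ is uniform within groups. For a small rational $q>0$, let $x=\Lambda$ on a fraction $q$ of the controls, $x=1/\Lambda$ on a fraction $\Lambda q$, and $x=1$ on the rest. The control mean of $x$ is one. Let $Z=\log x$ on the controls, and let $Z$ equal the $x$-weighted control mean of $\log x$ on every treated unit. Then $\tilde w=xw$ are the entropy balancing weights for $Z$. Among the controls,
\begin{gather*}
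\var(x)=\frac{q(\Lambda-1)^2(\Lambda+1)}{\Lambda},\qquad\cov(x,Z)=2q(\Lambda-1)\log\Lambda,\\
\var(Z)=q\big[\Lambda+1-q(\Lambda-1)^2\big]\log^2\Lambda .
\end{gather*}
Since $\mathcal S=\spn(1,D,(1-D)Z)$, it follows that
\[
\frac{\|\tilde\alpha-\alpha\|^2}{\|\alpha-d\|^2}=\frac{\var(x)\var(Z)}{\cov(x,Z)^2}-1=c(\Lambda)^2\big[1-(\Lambda+1)q\big].
\]
Finally, choose
\[
Y=e=R_Y\frac{\alpha-d}{\|\alpha-d\|}+\sqrt{1-R_Y^2}\,\frac{\tilde\alpha-\alpha}{\|\tilde\alpha-\alpha\|}.
\]
By Expression~\ref{eq:decomp}, equality holds in Expression~\ref{eq:closedB} with $c(\Lambda)\sqrt{1-(\Lambda+1)q}$ in place of $c(\Lambda)$. Let $q\to0$. \hfill$\square$

\subsection{Derivation of the unrestricted range (Proposition~\ref{prop:nobound})}\label{app:nobound}

Any fit gives positive control weights that balance $X$. Summing them over the copies of each unit shows that $\T$ is contained in the stated set.

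Conversely, fix $\omega$ as in the statement. Let $Z^0_i=\log(n_1\omega_i)$ on the controls, and let $Z^0=\sum_{j:D_j=0}\omega_jZ^0_j$ on the treated units. Since $n_1>p+1$, there is a nonzero $\xi$ supported on the treated units with $\sum_i\xi_iX_i=0$ and $\sum_i\xi_iY_i=0$. Because $X$ includes the constant and $w$ is constant on the treated units, $\xi$ is orthogonal to $X$, $D$ and $Y$.

Put $Z=Z^0+t\xi$. For every $t$, the choice $L=Z$ solves the estimating equations and gives $\tfull=\bar Y_1-\sum_{i:D_i=0}\omega_iY_i$. As $t\to\infty$, the products $\ip Zd$ and $\ip Ze$ stay fixed while $\|Z^{\perp_wX,D}\|\to\infty$. Hence $R_D$ and $R_Y$ tend to zero, and the value belongs to $\T_0$. \hfill$\square$

\subsection{Attainment in the original sample (Theorem~\ref{thm:sample})}\label{app:sample}

\paragraph{Part (a).} Rescale $h$ so that $1\le h\le K$. By Theorem~\ref{thm:main}(b), a given point of $\T$ is attained by a scalar $Z$ on a refinement that splits a set $J$ of at most $2p+6$ units. Let $W=(V^\top,e)^\top$, whose coordinates are orthonormal. By the definition of $\gamma$,
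\begin{equation}\label{eq:lev}
\|\mathbf 1_J\,x^\top W\|\le\epsilon|x|\qquad\text{for all }x .
\end{equation}

If $Z\in\spn(W)$, replace $h$ by its average within each unit. This changes no weighted cross-product, so the point is in $\T_0$. Otherwise write $Z=\beta^\top W+\sigma\xi$, with $\sigma>0$, $\xi\perp W$ and $\|\xi\|=1$. On the original sample, define $(\xi',h')=(\xi,h)$ outside $J$. For $i\in J$, define
\[
\xi'_i=\sqrt{\E(\xi^2\mid i)},\qquad h'_i=\frac{\E(h\xi^2\mid i)}{\E(\xi^2\mid i)},
\]
where the averages are over the copies of unit $i$. If the denominator vanishes, take any admissible $h_i'$. Then $h'$ is admissible, $\|\xi'\|=1$ and $\ip{h'\xi'}{\xi'}=\ip{h\xi}{\xi}$.

By Expression~\ref{eq:lev}, the vector $\zeta=\ip{\xi'}{W}$ satisfies $|\zeta|\le2\epsilon<1$. Put
\[
\xi''=\frac{\xi'-\zeta^\top W}{\sqrt{1-|\zeta|^2}},\qquad Z''=\beta^\top W+\sigma\xi'' .
\]
Then $\xi''\perp W$ and $\|\xi''\|=1$, so $Z''$ has exactly the same sensitivity parameters as $Z$. Also, $\|\xi''-\xi'\|^2=2-2\sqrt{1-|\zeta|^2}\le8\epsilon^2$.

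Let $\Gamma$ be the Gram matrix of $(W,\xi)$ under the weights $hw$. Let $\Gamma'$ and $\Gamma''$ be the Gram matrices of $(W,\xi')$ and $(W,\xi'')$ under $h'w$. We compare their quadratic forms at a unit vector $(x,y)$. By Expression~\ref{eq:lev}, the forms of $\Gamma$ and $\Gamma'$ differ by at most
\[
K\epsilon^2|x|^2+4K\epsilon|x||y|\le K(\epsilon^2+2\epsilon).
\]
Since $\|\xi''-\xi'\|\le3\epsilon$ and $\|x^\top W+y\xi''\|=1$, the forms of $\Gamma'$ and $\Gamma''$ differ by at most $3K\epsilon(2+3\epsilon)$. Thus, in operator norm,
\[
\|\Gamma''-\Gamma\|\le K(8\epsilon+10\epsilon^2)\le13K\epsilon .
\]
The eigenvalues of both $\Gamma$ and $\Gamma''$ lie in $[1,K]$.

In the orthonormal coordinates $(W,\xi)$ and $(W,\xi'')$, the two regression problems have the same $\mathcal S$, $\alpha$ and $e$. Let $v,v''\in\mathcal S$ solve $\Pi\Gamma v=\alpha$ and $\Pi\Gamma''v''=\alpha$. The two estimates are $\twls+S\,v^\top\Gamma e$ and $\twls+S\,v''^\top\Gamma''e$. Let $r$ be the residual of $e$ after projection onto $\mathcal S$ in the inner product defined by $\Gamma$. Since $e-r\in\mathcal S$ and $\Pi\Gamma r=0$,
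\[
v''^\top\Gamma''e-v^\top\Gamma e=v''^\top\Gamma''r=v''^\top(\Gamma''-\Gamma)r .
\]
Finally, $|v''|^2\le v''^\top\Gamma''v''=\alpha^\top v''$ gives $|v''|\le|\alpha|\le1/\sqrt{1-r_D}$, and $|r|^2\le r^\top\Gamma r\le e^\top\Gamma e\le K$. The bound follows.

\paragraph{Part (b).} We reduce from the following problem: given positive integers $a_1,\dots,a_J$ with sum $A$, does some subset sum to $2A/5$? This problem is NP-hard by reduction from \textsc{Partition} \citep{karp}. Given positive integers with sum $2B$, append $3B$ and $5B$. A subset of the new list with sum $4B$ must consist of $3B$ and original integers with sum $B$.

Create pairs $j=0,\dots,J$, each with one treated and one control unit of equal weight, and let $X$ span the pair indicators. Give pair $0$ half of the total weight, and give pair $j\ge1$ the share $a_j/(2A)$. Then $d=2D-1$ and $\sigma_D=1/2$. Set $Y=d$ on pair $0$ and $Y=-d$ elsewhere. Then $e=Y$, $\twls=0$ and $S=2$. We show that $\T_0$ contains a value of at least $3$ exactly when the required subset exists.

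Take an admissible $(Z,h)$ on the original sample, and let $hv$ be balancing with $v\in\mathcal S$. Since $r_Y=0$, we have $e\perp\mathcal S$. By Lemma~\ref{lem:kant} and Expression~\ref{eq:norms},
\[
\tfull=2\ip{hv-\alpha}{e}\le2\|hv-\alpha\|\le\tfrac32\|\alpha\|\le3 .
\]
Equality forces $hv-\alpha=\frac32e$, $v=\frac58\alpha$ and $(h-1)(4-h)v^2=0$. Since $e$ never vanishes, every unit has either $h=1$ and $\alpha=-4e$, or $h=4$ and $\alpha=e$. Orthogonality of $\alpha$ to the pair indicators forces $h$ to be constant on each pair. Orthogonality of $\alpha$ to $e$ forces the pairs with $h=1$ to carry exactly $1/5$ of the weight. These pairs exclude pair $0$, so their integers $a_j$ sum to $2A/5$.

Conversely, given such a subset, set $(h,\alpha)=(1,-4e)$ on its pairs and $(h,\alpha)=(4,e)$ elsewhere. Then $\alpha\perp X$, $\alpha\perp e$, $\|\alpha\|^2=4$ and
\[
\ip\alpha d=\tfrac12-\tfrac3{10}+\tfrac45=1 .
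\]
Let $Z=d-\alpha/4$, which is orthogonal to $X$, $e$ and $\alpha$. It has $R_Y=0$ and $R_D^2=1-\|\alpha/4\|^2=3/4$. The variable $v=\frac58\alpha$ lies in $\mathcal S$, and $hv=\alpha+\frac32e$ is balancing. Hence $\tfull=3$. \hfill$\square$

\end{document}
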